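\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\kk}{{\mathbf k}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\GG}{{\mathbb G}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\wY}{{\widetilde Y}}
\newcommand{\wD}{{\widetilde D}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\logord}{\operatorname{logord}}
\newcommand{\loginv}{\operatorname{loginv}}

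\begin{document}
\title[Log resolution: optimal functoriality and degree-free bounds]{Logarithmic resolution by weighted blow-ups:\\ optimal functoriality and degree-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a logarithmic resolution by weighted blow-ups in characteristic zero, with simple normal crossings boundary and an invariant that drops at every step, which commutes with covers ramified along the boundary as well as with smooth morphisms. We show that this functoriality is maximal. For subvarieties of affine space, with the coordinate hyperplanes as boundary, the number of blow-ups is bounded in terms of the numbers of variables and of monomials, whatever the degrees.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Resolution of singularities and ramified covers}

We work over a field $\kk$ of characteristic zero. A \emph{pair} $(Y,D)$ is a smooth Deligne--Mumford stack of finite type with a simple normal crossings divisor. A logarithmic resolution, as in Hironaka's theorem \cite{Hironaka}, modifies $Y$ until a given reduced $X\subset Y$ becomes smooth and transversal to the boundary. This paper is guided by the principle that
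\begin{quote}
extracting roots of the equations of $D$ should make no difference to the way $X$ is resolved.
\end{quote}
Such roots are taken whenever one performs semistable reduction or works with $\QQ$-divisors. A procedure obeying the principle is insensitive to the size of the exponents of boundary variables, so one may hope that its length is insensitive to them too.

\subsection{Weighted and toroidal resolution}

Abramovich--Temkin--W{\l}odarczyk \cite{ATW-weighted} and McQuillan \cite{McQuillan} resolve singularities by repeated weighted blow-up of the locus where an invariant is maximal. Versions with simple normal crossings boundary are due to W{\l}odarczyk \cite{Wlodarczyk-torus} and to Abramovich, Belotto da Silva, Quek, Temkin and W{\l}odarczyk \cite[Theorems 1.4.1 and 4.2.1]{ABQTW}, whose invariant is denoted $\loginv^*$. Both are functorial for smooth morphisms. The recent extension \cite{Wlodarczyk-qe} to quasi-excellent schemes is functorial for regular morphisms, and the version \cite{AQ} with Artin stacks for strict smooth morphisms.

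Ramified covers are not included, and for good reason. Let $D$ be the coordinate divisor of $\AA^3$. The center that \cite{ABQTW} attaches to $y_1y_2-y_3$ is $(y_1^2,y_2^2,y_3)$. For $y_1^2y_2-y_3$ it is $(y_1^3,y_2^3,y_3)$, whereas the pull-back of the first center is $(y_1^4,y_2^2,y_3)$.

The toroidal procedures of \cite{ATW-toroidal} and of Quek \cite{Quek} are functorial for all log smooth morphisms, but they leave toroidal singularities in both $X$ and $Y$. We ask how much of their functoriality can be had with a smooth ambient stack.

\subsection{Resolution that commutes with roots}\label{Sec:main}

Recall that $f\colon(\wY,\wD)\to(Y,D)$, with $f^{-1}(D)\subset\wD$ as sets, is \emph{log smooth} if $f^*\Omega^1_Y(\log D)\to\Omega^1_{\wY}(\log\wD)$ is locally split injective.

\begin{definition}
A log smooth morphism $f$ is \emph{root-smooth} if, at every point $q$, the equations $y_i$ of the components of $D$ through $f(q)$ satisfy $f^*y_i=(\text{unit})\cdot z_i^{e_i}$, where the $z_i$ define distinct components of $\wD$ through $q$.
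\end{definition}

The morphisms allowed in \cite{ABQTW}, smooth and log smooth, are those with all $e_i=1$. Every Kummer log smooth morphism of pairs is root-smooth. This includes root stacks along components of $D$, and base change of a smooth family over a curve when the fibers over the branch points belong to $D$.

To an ideal $\cI$ on $(Y,D)$, nonzero on every component of $Y$, we attach an upper semicontinuous invariant $\loginv^\natural_p(\cI)$. Its values in dimension $\le n$ lie in a well-ordered set. If $\cI\neq\cO_Y$, its maximal locus supports a weighted center $J^\natural$. Neither the invariant nor the center uses any history or any ordering of the components of $D$.

\begin{theorem}[Principalization, functorial for root-smooth morphisms]\label{Th:principalization}\
\begin{enumerate}
\item The weighted blow-up $Y'\to Y$ of the reduced center of $J^\natural$ is smooth, and the union $D'$ of the exceptional divisor and the preimage of $D$ has simple normal crossings. The weak transform $\cI'$ satisfies
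$$\loginv^\natural_{p'}(\cI')<\loginv^\natural_p(\cI)$$
for every $p'$ over a point $p$ of the center. Hence finitely many iterations make the total transform of $\cI$ invertible and monomial.
\item Let $f\colon\wY\to Y$ be root-smooth and $\widetilde\cI=\cI\cO_{\wY}$. Then $\loginv^\natural_q(\widetilde\cI)=\loginv^\natural_{f(q)}(\cI)$ for all $q$. If the image of $f$ meets the center, then the center of $\widetilde\cI$ is the pull-back of $J^\natural$ as a $\QQ$-ideal, and $f$ lifts to a root-smooth morphism $\wY'\to Y'$ under which $\cI'$ pulls back to $\widetilde\cI'$. The morphism $\wY'\to Y'\times_Y\wY$ is proper, quasi-finite and birational.
\end{enumerate}
\end{theorem}

\begin{theorem}[Resolution, functorial for root-smooth morphisms]\label{Th:resolution}
Let $X\subset Y$ be a reduced, nowhere dense closed substack with no component in $D$. There is a canonical sequence of weighted blow-ups of pairs $(Y^{(r)},D^{(r)})\to\dots\to(Y,D)$ after which the proper transform of $X$ is smooth and transversal to $D^{(r)}$. It is an isomorphism away from the points where $X$ is singular or not transversal to $D$. Up to empty steps, it is functorial for root-smooth morphisms in the sense of Theorem \ref{Th:principalization}(2).
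\end{theorem}

In particular, if $Y$ and $\wY$ are varieties, the coarse space of the resolution upstairs is the normalized pull-back of the one downstairs. One would like to have this for all log smooth morphisms. That is impossible, whatever the method of resolution.

\begin{theorem}[Maximality]\label{Th:maximal}
Let $\kk$ be algebraically closed and let $f$ be a log smooth morphism of pairs of varieties. Suppose some procedure for logarithmic resolution by smooth Deligne--Mumford stacks is compatible, on coarse spaces, with all root-smooth morphisms and with $f\times\mathrm{id}_{(\AA^1,0)}$. Then $f$ is root-smooth.
\end{theorem}

The terms are made precise in Section \ref{Sec:maximal}. The procedure is not assumed to use an invariant, or even blow-ups.

\subsection{The number of blow-ups}

The new procedure also fulfills the hope expressed above.

\begin{theorem}[Degree-free bounds]\label{Th:bound}\
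\begin{enumerate}
\item There are integers $\beta(n,t)$, independent of $\kk$, with the following property. Let $D=V(y_1\cdots y_n)\subset\AA^n$, and let $\cI$, or the ideal of $X$, be generated by polynomials in which at most $t$ distinct monomials occur. Then the sequence of Theorem \ref{Th:principalization}, or of Theorem \ref{Th:resolution}, has at most $\beta(n,t)$ steps.
\item If moreover $\cI$ is generated by $t$ monomials, it has at most $2^n(n+1)^2\,t\,(3+3\log_2t)^{n/2}$ steps.
\item For any fixed $(Y,D,\cI)$ and $n$, the number of steps for $\cI\cO_{\wY}$ is bounded uniformly over all log smooth morphisms $\wY\to Y$ with $\dim\wY\le n$.
\end{enumerate}
\end{theorem}

No nondegeneracy is assumed in (1). The procedures of \cite{ABQTW} and \cite{ATW-weighted} admit no such bound, already for $n=3$ and $t=30$; see Proposition \ref{Prop:example}.

\begin{remark}
Two limitations should be noted. First, the invariant that drops is that of the weak transform, as in \cite[Theorem 4.2.1]{ABQTW}. For hypersurfaces this is the proper transform. In higher codimension our resolution carries the weak transform along, and we do not claim the drop for the ideal of the proper transform which \cite[Theorem 1.4.1]{ABQTW} asserts for $\loginv^*$. Second, our proof gives no formula for $\beta(n,t)$.
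\end{remark}

\subsection{Sources of the method}

Section \ref{Sec:flags} reworks Quek's invariant \cite{Quek}, using marked coefficients and the uniqueness argument of W{\l}odarczyk \cite{Wlodarczyk-torus}. We give proofs because we may not pass to integral closures; see Remark \ref{Rem:closure}. The plan of appending a monomial invariant to Quek's is that of \cite{ABQTW}. We follow that paper and \cite{Wlodarczyk-torus} in proving the drop on the degeneration to the weighted normal cone.

The new ingredient is the monomial invariant of Section \ref{Sec:monomial}, which measures angles rather than degrees. Working with differences of exponents is familiar from \cite{Goward}, and from \cite{MPS} for real exponents. The use of a nearest point is borrowed from Kempf \cite{Kempf}. Section \ref{Sec:bound} uses the idea of Noetherian functions, see \cite{BN}, and chains of ideals of derivatives as in \cite{NY}. Degree-free bounds for multiplicities go back to Gabrielov \cite{Gabrielov}.

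\section{Maximal contact and marked monomials}\label{Sec:flags}

Our constructions will commute with \'etale morphisms and with Galois conjugation. By descent, we may and do assume in local arguments that $\kk$ is algebraically closed and $Y$ is a variety. Points are closed points.

\subsection{Logarithmic derivatives}

Let $E_p$ be the set of components of $D$ through $p$, with equations $y_i$. Functions $x_1,\dots,x_k$ are \emph{free parameters} at $p$ if, together with the $y_i$, they are part of a regular system of parameters.

Let $\Theta$ be the sheaf of logarithmic derivations. The \emph{logarithmic order} $\logord_p(g)$ is the least $r$ such that $\theta_1\cdots\theta_rg$ is a unit at $p$ for some $\theta_i\in\Theta$. It is the order at $p$ of the restriction of $g$ to $V(y_i:i\in E_p)$. Let $\cM(g)$ be the ideal generated by $g$ and its iterated logarithmic derivatives. We use the following fact \cite[Theorem 3.4.2]{ATW-toroidal}: $\cM(g)$ is the smallest monomial ideal containing $g$, and its formation commutes with log smooth pull-back. Clearly $\logord_p(g)=\infty$ if and only if $\cM(g)_p\ne(1)$.

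\subsection{Flags}

It is convenient to record all the choices made in a maximal contact construction. Given functions $x_1,\dots,x_k$, put $Z_j=V(x_1,\dots,x_j)$, and let $\Theta_j\subset\Theta$ consist of the derivations killing $x_1,\dots,x_j$. A \emph{marked function} is a pair $(f,b)$ with $b\in\QQ_{>0}$.

\begin{definition}\label{Def:flag}
Let $1\le a_1\le\dots\le a_k$ be rational, with $k\ge0$. A \emph{flag} of type $(a_1,\dots,a_k)$ for $\cI$ on an open set consists of finite sets $A_0,\dots,A_k$ of marked functions, functions $x_j$, and derivations $\partial_j\in\Theta_{j-1}$, for $1\le j\le k$, such that:
\begin{enumerate}
\item $A_0$ consists of generators of $\cI$, with mark $1$;
\item $x_j=\theta_1\cdots\theta_rf$ for some $(f,b)\in A_{j-1}$ and $\theta_i\in\Theta_{j-1}$, with $r=a_jb-1$;
\item $\partial_jx_j=1$;
\item $A_j=\{(\partial_j^if,\ b-i/a_j):(f,b)\in A_{j-1},\ 0\le i<a_jb\}$.
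\end{enumerate}
\end{definition}

By (3) we have $\Theta_{j-1}=\cO\partial_j\oplus\Theta_j$. So $x_1,\dots,x_j$ are free parameters at all points of $Z_j$, and $\Theta_j$ restricts to the sheaf of logarithmic derivations of $Z_j$. For $q\in Z_j$ set
$$o_j(q)=\min_{(f,b)\in A_j}\ \logord_q(f|_{Z_j})/b.$$
By (2) and (3) we have $o_{j-1}(q)\le a_j$ on $Z_{j-1}$, and equality forces $q\in Z_j$. The flag is \emph{tight} at $q$ if equality holds successively for $j=1,\dots,k$. It is \emph{complete} at $q$ if in addition $o_k(q)=\infty$.

A flag that is tight at $p\in V(\cI)$ extends, near $p$, to a complete one. Indeed, put $a_{k+1}=o_k(p)$. This is $\ge1$ if $k=0$, and $\geq a_k$ otherwise by (4). If it is finite, take $(f,b)\in A_k$ attaining it and a unit $\theta_0\theta_1\cdots\theta_rf$ with $\theta_i\in\Theta_k$ and $r=a_{k+1}b-1$. Then put
\begin{equation}\label{Eq:extend}
x_{k+1}=\theta_1\cdots\theta_rf,\qquad \partial_{k+1}=(\theta_0x_{k+1})^{-1}\theta_0.
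\end{equation}
This can be repeated at most $\dim Y$ times.

Suppose the flag is complete at $p$. For each $(f,b)\in A_k$ choose finitely many monomials $y^m$ generating $\cM(f|_{Z_k})$ at $p$, and let $G$ be the set of all the pairs $(m,b)$ obtained. Here $0\ne m\in\NN^{E_p}$. The set $G$ may be empty. If $N$ is the least positive integer such that all $N/a_j$ are integers, then all marks lie in $\{1/N,\dots,N/N\}$.

\subsection{The canonical filtration}

A set of marked functions \emph{generates} a filtration: its term of index $b$ is the ideal generated by the products of total mark $\ge b$. In particular this term is $(1)$ for $b\le0$. A filtration $\cF$ of $\cO_{Y,p}$ is \emph{standard} of type $(a_1\le\dots\le a_k)$ if it is generated by free parameters $(x_j,1/a_j)$ and finitely many marked nonunit monomials. Put $a_{k+1}=\infty$. The Leibniz rule gives
\begin{equation}\label{Eq:derive}
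\theta(\cF_b)\subset\cF_{b-1/a_{j+1}}\qquad\text{for }\theta\in\Theta_j,\ 0\le j\le k.
\end{equation}
Setting $x_1,\dots,x_j$ and all $y_i$ equal to zero gives
\begin{equation}\label{Eq:order}
\logord_p(f|_{Z_j})\ge a_{j+1}b\qquad\text{for }f\in\cF_b,\ b>0.
\end{equation}

\begin{proposition}\label{Prop:filtration}
Take a flag that is complete at $p$, and let $\cF$ be generated by the $(x_j,1/a_j)$ and the $(y^m,b)$ with $(m,b)\in G$.
\begin{enumerate}
\item We have $f\in\cF_b$ for all $j$ and all $(f,b)\in A_j$. In particular $\cI_p\subset\cF_1$.
\item The type $(a_1,\dots,a_k)$ and the filtration $\cF$ are independent of choices.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show by descending induction that $f\in\cF_b+(x_1,\dots,x_j)$ for $(f,b)\in A_j$. For $j=k$ this is the definition of $G$. Assume it for $j$. On the completed local ring, $P=\sum_n(-x_j)^n\partial_j^n/n!$ is a ring homomorphism which kills $x_j$ and fixes $x_1,\dots,x_{j-1}$. It preserves the filtration by \eqref{Eq:derive}. For $(f,b)\in A_{j-1}$ we thus have $P(\partial_j^if)\in\cF_{b-i/a_j}+(x_1,\dots,x_{j-1})$ for all $i$, trivially so if $i\ge a_jb$. Taylor's formula $f=\sum_ix_j^iP(\partial_j^if)/i!$ and faithful flatness of completion finish the induction. This proves (1) for $A_0$, and \eqref{Eq:derive} then gives it for all $A_j$.

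(2) Let $\cF'$ be any standard filtration with $\cI_p\subset\cF'_1$, of type $(a'_1,\dots,a'_{k'})$ and with parameters $x'_i$. By (1) and symmetry, it suffices to show that $(a'_1,\dots,a'_{k'},\infty)\le(a_1,\dots,a_k,\infty)$ lexicographically, and that equality implies $\cF\subset\cF'$.

Suppose inductively that $a_i'=a_i$ and $x'_i=x_i$ for $i\le j$. By \eqref{Eq:derive}, $f\in\cF'_b$ for $(f,b)\in A_j$. By \eqref{Eq:order}, $a_{j+1}\ge a'_{j+1}$. If the inequality is strict we are done.

Suppose $a_{j+1}=a'_{j+1}=a<\infty$. Then $x_{j+1}\in\cF'_{1/a}$ by \eqref{Eq:derive}. Write $x_{j+1}=\sum_{a'_i\le a}c_ix'_i+h$, where $h$ is a combination of products, of total mark $\ge1/a$, of the remaining generators. Then $h\in\mathfrak m_p^2+(y_i:i\in E_p)$. Since $x_1,\dots,x_{j+1}$ are free parameters, some $c_i$ with $i>j$ is a unit, and we may renumber so that $i=j+1$. Replacing $x'_{j+1}$ by $x_{j+1}$ does not change $\cF'$, and the induction continues.

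Finally suppose $j=k=k'$. For $(f,b)\in A_k$ the monomial ideal $\cF'_b|_{Z_k}$ contains $f|_{Z_k}$, hence $\cM(f|_{Z_k})$. So for $(m,b)\in G$ the monomial $y^m$ is divisible by a product of monomial generators of $\cF'$ of total mark $\ge b$. Thus $\cF\subset\cF'$.
\end{proof}

\section{An invariant of marked monomials}\label{Sec:monomial}

This section is purely combinatorial. Vectors are compared coordinatewise.

\subsection{Systems and their generators}

Fix $N\ge1$ and put $d=N!$. A \emph{system} on a finite set $E$ is a nonempty finite set $G$ of pairs $(m,b)$ with $0\neq m\in\NN^E$ and $b\in\{1/N,\dots,N/N\}$. For $b\in\frac1N\NN$ let
$$Q_b=\Bigl\{u\in\NN^E:\ u\ge\sum m^{(j)}\text{ for some family }(m^{(j)},b_j)\in G\text{ with }\sum b_j\ge b\Bigr\}.$$
Put $Q_+=Q_{d+1/N}$. Let $V=V(G)$ be the set of minimal elements of $Q_d$ which are not in $Q_+$, and let $t=|V|$. For $w\in\RR^E_{\ge0}$ put $\varphi(w)=\min_{(m,b)\in G}w\cdot m/b$. Then
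\begin{equation}\label{Eq:phi}
w\cdot u\ge b\,\varphi(w)\ \text{ for }u\in Q_b,\qquad\qquad d\,\varphi(w)=\min_{v\in V}w\cdot v.
\end{equation}
The inequality is clear. If all $w_i>0$, then some $(d/b)m\in Q_d$ has weight $d\varphi(w)$, and by the inequality it lies in $V$. The general case follows by continuity. In particular $V$ is nonempty and $0\notin V$. Our invariant and weights will depend only on $N$ and the sets $Q_b$.

We consider three operations.

\emph{Restriction.} We say that $G$ \emph{survives} on $T\subset E$ if $m|_T\ne0$ for all $(m,b)\in G$. The pairs $(m|_T,b)$ then form a system $G|_T$, whose sets $Q_b$ are the projections $Q_b|_T$.

\emph{Rescaling.} We multiply the $i$-th coordinate of every $m$ by a positive integer $e_i$, and possibly add new coordinates equal to zero.

\emph{Transform.} Let $w\in\QQ_{\ge0}^E$ with $\varphi(w)=1$, and let $\ell$ be a positive multiple of $N$ with $\ell w$ integral. The system $G^w$ on $E\sqcup\{0\}$ is obtained by giving each $(m,b)$ the new coordinate $m_0=\ell(w\cdot m-b)$.

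\begin{lemma}\label{Lem:V}\
\begin{enumerate}
\item If $G$ survives on $T$, then $V(G|_T)\subset V|_T$. If the elements of $V$ stay pairwise incomparable on $T$ and none of them projects into $Q_+|_T$, then $|V(G|_T)|=t$.
\item The map $v\mapsto v^w=(v,\ell(w\cdot v-d))$ is a bijection $V\to V(G^w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $V(G|_T)$ is the projection of a minimal element of $Q_d$, and the latter cannot lie in $Q_+$. Conversely, every $u\in Q_d$ dominates an element of $V$ or of $Q_+$. Under the hypothesis, $u|_T\le v|_T$ with $v\in V$ therefore forces $u\ge v$. So $v|_T$ is minimal.

(2) Directly from the definitions,
\begin{equation}\label{Eq:lift}
u\in Q_b\quad\Longrightarrow\quad(u,\ell(w\cdot u-b))\in Q_b(G^w).
\end{equation}
An element of $V(G^w)$ is a sum of vectors of $G^w$ of total mark exactly $d$, so it equals $v^w$ for some $v\in Q_d$. If $v$ were not minimal, or were in $Q_+$, then \eqref{Eq:lift} would show the same for $v^w$. So $v\in V$. Since $G^w|_E=G$, part (1) gives $|V(G^w)|\ge t$.
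\end{proof}

\subsection{Wide pairs}

Let $t\ge2$. Put
$$c_0=0,\qquad c_1=1/t,\qquad c_{\lambda+1}=\sqrt{c_\lambda}\ \ (\lambda\ge1),\qquad L=1+\lceil3\log_2t\rceil.$$
Then $c_L\ge1-2^{1-L}\ln t\ge1-1/t^2$. Two vectors $r,r'$ of a Euclidean space form a \emph{$\lambda$-wide pair} if $\langle r,r'\rangle<c_\lambda|r||r'|$. The zero vector is in no wide pair. We will often use that \emph{the vectors not forming a $\lambda$-wide pair with a given vector constitute a convex cone}.

\begin{lemma}\label{Lem:central}
Let $r_i$ be finitely many nonzero integer vectors spanning a space of dimension $<t$. If $\lambda\ge1$, assume that no two of them are $(\lambda-1)$-wide. Then there are positive rational $w_i$ such that $r=\sum w_ir_i$ forms a $\lambda$-wide pair with none of the $r_i$.
\end{lemma}

\begin{proof}
For $\lambda=0$, minimize $|r|^2$ subject to all $w_i\ge1$. At a minimum, $\langle r,r_i\rangle\ge0$ for all $i$. So the rational polyhedron defined by these two sets of inequalities is nonempty.

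For $\lambda\ge1$, let $r$ be the point nearest to $0$ in the convex hull of the unit vectors $u_i=r_i/|r_i|$. By Carath\'eodory's theorem it is a convex combination $\sum\alpha_iu_i$ with at most $t$ terms. With $c=c_{\lambda-1}$ we get
$$|r|^2\ge c+(1-c)\sum\alpha_i^2\ge c+(1-c)/t>c_\lambda^2.$$
Hence $\langle r,u_i\rangle\ge|r|^2>c_\lambda|r|$ for all $i$. The strict inequalities persist when the coefficients are perturbed to be positive and rational.
\end{proof}

\subsection{Invariant and weights}

We define disjoint subsets $S_1,\dots,S_{t+1}$ of $E$, writing $S_{<j}$ for the union of those preceding $S_j$. The first $t-1$ sets make the elements of $V$ distinct, the next makes them incomparable, and the last keeps them out of $Q_+$.

\emph{Stages $1\le j<t$.} Let $P_j$ be the set of unordered pairs of distinct elements of $V$ that agree on $S_{<j}$. If $P_j$ is empty, the stage is \emph{trivial}, and we put $S_j=\emptyset$ and $\lambda_j=L$. Otherwise orient the pairs arbitrarily and set
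$$r_i^{(j)}=(v_i-v_i')_{\{v,v'\}\in P_j}\in\RR^{P_j},\qquad i\in E.$$
These vectors span a space of dimension $<t$, and they vanish for $i\in S_{<j}$.

Two of them form an $L$-wide pair. Indeed, a nonzero one, normalized to a unit vector $u$, has a coordinate of square at least $1/|P_j|>2/t^2$. Since the elements of $V$ are incomparable, another normalized vector $u'$ has the opposite sign in that coordinate. So $|u-u'|^2>2/t^2$, that is, $\langle u,u'\rangle<1-1/t^2$.

Let $\lambda_j\le L$ be the least $\lambda$ for which a $\lambda$-wide pair exists, and let $S_j$ be the set of indices occurring in $\lambda_j$-wide pairs. Then $|S_j|\ge2$, and $S_j$ separates some pair of $P_j$. The number of distinct restrictions of elements of $V$ thus grows at each nontrivial stage, so these elements are distinct on $S_{<t}$.

\emph{Stage $t$.} If $t\ge2$, let $S_t$ be the set of $i$ such that $v'_i>v_i$ for some $v,v'\in V$ with $v'\le v$ on $S_{<t}$. If $t=1$, let $S_t$ be the support of the unique element of $V$. In both cases the elements of $V$ are nonzero and pairwise incomparable on $S_{<t+1}$. By \eqref{Eq:phi}, $G$ survives on $S_{<t+1}$.

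\emph{Stage $t+1$.} For $v\in V$ let
$$K_v=\{\kappa\in\NN^E:\ \kappa=0\text{ on }S_{<t+1},\ v+\kappa\in Q_+\}.$$
Let $S_{t+1}$ be the union of the supports of the minimal elements of the sets $K_v$.

\begin{definition}
The \emph{support} of $G$ is $S=S(G)=S_1\cup\dots\cup S_{t+1}$, and its \emph{invariant} is
$$\iota(G)=\bigl(t;\ L-\lambda_1,|S_1|;\ \dots;\ L-\lambda_{t-1},|S_{t-1}|;\ |S_t|;\ |S_{t+1}|\bigr).$$
\end{definition}

The first entry determines the length, so these tuples are well-ordered lexicographically.

\begin{definition}\label{Def:good}
A vector $w\in\QQ^E_{\ge0}$ with support exactly $S$ is \emph{good} if:
\begin{enumerate}
\item[(a)] at each nontrivial stage $j<t$, the vector $\sum_{i\in E}w_ir_i^{(j)}$ forms a $\lambda_j$-wide pair with none of the $r_i^{(j)}$, $i\in S_j$;
\item[(b)] $w\cdot v'\le w\cdot v$ whenever $v,v'\in V$ and $v'\le v$ on $S_{<t}$;
\item[(c)] $w\cdot\kappa\le\varphi(w)/N$ for every minimal element $\kappa$ of every $K_v$.
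\end{enumerate}
\end{definition}

\begin{lemma}
Good vectors exist, and they are closed under sums and positive rational multiples.
\end{lemma}

\begin{proof}
The second claim holds because (a) is a convex condition and $\varphi$ is concave. For existence, choose $w$ on each $S_j$ with $j<t$ by Lemma \ref{Lem:central}. A vector $r^{(j)}_i$ with $i\notin S_j$ is in no $\lambda_j$-wide pair, so by convexity (a) holds whatever the other weights are. The choice made so far satisfies (b) strictly for $v\ne v'$, since $v$ and $v'$ differ on $S_{<t}$. Give $S_t$ positive weights small enough to keep this true. Now $\varphi(w)>0$, as $G$ survives on $S_{<t+1}$. Finally give $S_{t+1}$ positive weights small enough for (b) and (c).
\end{proof}

We single out one good vector. For $i\in S$ let $\mu_i>0$ be the largest $i$-th coordinate of an element of $V$ or of a minimal element of some $K_v$. Among the good $w$ with all $\mu_iw_i$ integral, finitely many minimize $\sum\mu_iw_i$. Add them, and normalize the sum so that $\varphi=1$. The result is the \emph{weight vector} $w(G)$.

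\subsection{Behavior under the three operations}

\begin{proposition}\label{Prop:monomial}\
\begin{enumerate}
\item The system $G$ survives on every $T\supset S$. If it survives on $T$, then $\iota(G|_T)\le\iota(G)$, with equality if and only if $T\supset S$. In that case $w(G|_T)=w(G)|_T$.
\item Rescaling preserves $\iota$ and $S$, and divides $w(G)_i$ by $e_i$.
\item For $w=w(G)$ we have $\iota(G^w)=\iota(G)$ and $S(G^w)=S(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $T\supset S$. We have seen that $G$ survives on $T$ and that the elements of $V$ are incomparable on $T$. Suppose $v|_T\in Q_+|_T$ for some $v\in V$. Then $K_v$ has an element, and so a minimal element, vanishing on $T$. As $S_{t+1}\subset T$, this minimal element is $0$, contradicting $v\notin Q_+$. By Lemma \ref{Lem:V}, the number $t$ is unchanged.

For general $T$ the number $t$ cannot increase, so we may assume it is unchanged. Then projection identifies $V$ with $V(G|_T)$. Suppose the stages before $j$ agree for $G$ and $G|_T$. We claim that stage $j$ agrees if $S_j\subset T$, and has smaller entries for $G|_T$ otherwise.

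For $j<t$, the wide pairs of $G|_T$ are those of $G$ with both indices in $T$. So if $S_j\not\subset T$, either $\lambda_j$ increases or $S_j$ is replaced by a subset of $S_j\cap T$. For $j=t$, the new set is $S_t\cap T$. For $j=t+1$, the new sets $K_v$ are the projections of the old ones. Their minimal elements are projections of minimal elements, so they are supported in $S_{t+1}\cap T$, and the two sets of minimal elements correspond bijectively if $S_{t+1}\subset T$. This proves the claim.

If $T\supset S$, the conditions of Definition \ref{Def:good} and the numbers $\mu_i$ are the same for both systems, hence so is the weight vector.

(2) The $i$-th coordinates of the minimal elements of $Q_b$, of the elements of $V$, and of the minimal elements of $K_v$ are multiplied by $e_i$. So are $r_i^{(j)}$ and $\mu_i$. Angles are unchanged, and the new indices belong to no $S_j$. Good vectors correspond under $w_i\mapsto w_i/e_i$.

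(3) Identify $V(G^w)$ with $V$ by Lemma \ref{Lem:V}. We check successively that each stage is unchanged. At a nontrivial stage $j<t$ the only new vector is $r_0^{(j)}=\ell\sum w_ir_i^{(j)}$. It forms no $\lambda_j$-wide pair with any $r_i^{(j)}$: this follows from (a) if $i\in S_j$, and from convexity otherwise. So $\lambda_j$ and $S_j$ are unchanged.

At stage $t$ the index $0$ does not enter, by (b) if $t\ge2$, and because $w\cdot v=d$ if $t=1$.

At the last stage, projection to $E$ gives $K_{v^w}\subset K_v\times\NN$. Conversely, let $\kappa$ be minimal in $K_v$. By \eqref{Eq:lift}, $Q_+(G^w)$ contains
$$\bigl(v+\kappa,\ \ell(w\cdot v-d)+\ell(w\cdot\kappa-1/N)\bigr),$$
which is $\le v^w+(\kappa,0)$ by (c). So $K_{v^w}=K_v\times\NN$, and $S_{t+1}$ is unchanged.
\end{proof}

\section{Principalization and resolution}\label{Sec:principalization}

\subsection{The new invariant and blow-up center}

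For $p\notin V(\cI)$ put $\loginv^\natural_p(\cI)=(0)$. For $p\in V(\cI)$ take a flag that is complete at $p$, with $G$ and $N$ as in Section \ref{Sec:flags}, and let $S=S(G)$ and $w=w(G)$. If $G$ is empty, we agree that $\iota(G)=(0)$ and $S=\emptyset$, and that $G$ survives on every subset. Define
$$\loginv^\natural_p(\cI)=(a_1,\dots,a_k,\infty,\iota(G)),\qquad
J^\natural_p=\bigl(x_1^{a_1},\dots,x_k^{a_k},\ y_i^{1/w_i}\ (i\in S)\bigr).$$
Concretely, $J_p^\natural$ stands for the filtration $\cJ$ generated by the $(x_j,1/a_j)$ and the $(y_i,w_i)$, $i\in S$. Invariants are ordered lexicographically.

For instance, for $y_1^ay_2^b-y_3^c$ we have $t=2$ and $S=\{1,2,3\}$. Condition (a) reads $aw_1+bw_2=cw_3$, and the center is $(y_1^{2a},y_2^{2b},y_3^c)$.

Let $N_j$ be the least positive integer with $N_j/a_i$ integral for all $i\le j$. Then $N_j!\,a_{j+1}$ is an integer for $j<k$. Hence the tuples with $k\le n$ satisfying this condition, together with $(0)$, form a well-ordered set $\Gamma_n$ which contains all invariants in dimension $\le n$.

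\begin{proposition}\label{Prop:center}\
\begin{enumerate}
\item The invariant $\loginv^\natural_p(\cI)$ and the center $J^\natural_p$ are independent of choices.
\item For $q$ near $p$ we have $\loginv^\natural_q(\cI)\le\loginv^\natural_p(\cI)$. Equality holds exactly on $V(x_1,\dots,x_k,\,y_i\ (i\in S))$, and there $J_q^\natural$ is the germ of $J_p^\natural$.
\item If $f\colon\wY\to Y$ is root-smooth and $f(q)=p$, then the invariant of $\cI\cO_{\wY}$ at $q$ is that of $\cI$ at $p$, and its center is the pull-back of $J^\natural_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Restricting to $Z_k$ shows that $Q_b=\{m:y^m\in\cF_b\}$. So $\iota(G)$ and $w$ are determined by $\cF$ and its type. Since $\varphi(w)=1$ we have $\cF\subset\cJ$, and $\cJ$ is generated by $\cF$ and the $(y_i,w_i)$. Now apply Proposition \ref{Prop:filtration}.

(2) Take a neighborhood of $p$ on which $E_q\subset E_p$, the flag is defined, the chosen monomials generate the ideals $\cM(f|_{Z_k})$, and the inclusions of Proposition \ref{Prop:filtration}(1) hold. If the flag is not tight at $q$, extending its longest tight part shows that the invariant at $q$ is smaller within its first $k$ entries. If it is tight but $G$ does not survive on $E_q$, then $o_k(q)$ is finite and the invariant is again smaller. Conversely, if $q\in Z_k$ and $G$ survives on $E_q$, then $\cF$ is standard at $q$, and the flag is complete at $q$ by \eqref{Eq:order}. Its system is $G|_{E_q}$, and Proposition \ref{Prop:monomial}(1) concludes.

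(3) Since $f$ is log smooth, logarithmic derivations lift locally to $\wY$. So the flag pulls back to a flag. This is complete at $q$ by \eqref{Eq:order}, applied to the pull-back of $\cF$. The morphism $f^{-1}(Z_k)\to Z_k$ is log smooth, so the ideals $\cM$ pull back, and the new system is a rescaling of $G$. By Proposition \ref{Prop:monomial}(2), the invariant is unchanged and the new center is $(f^*x_j^{a_j},\,z_i^{e_i/w_i})$.
\end{proof}

Thus the invariant is upper semicontinuous, and the local centers glue to a center $J^\natural$ supported on its maximal locus, which is smooth. Different connected components may carry different weights.

\subsection{The invariant drops}

We recall the weighted blow-up, following \cite{QR}, \cite{Wlodarczyk-torus} and \cite[Section 2.4]{ABQTW}. Near a connected component of the center, let $\ell$ be the least positive integer making all $\ell/a_j$ and $\ell w_i$ integral. These weights are coprime. Indeed, $\ell$ is an integer combination of them, as $a_1$ is an integer if $k\ge1$, and $w\cdot m=1$ for some $m$ if $k=0$. Let $B$ be the spectrum of $\bigoplus_{n\in\ZZ}\cJ_{n/\ell}\,s^{-n}$. Locally
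$$\cO_B=\cO_Y[s,x'_j,y'_i]\big/\bigl(x_j-s^{\ell/a_j}x_j',\ y_i-s^{\ell w_i}y'_i\bigr),$$
where $y_i'=y_i$ for $i\notin S$. Then $B$ is smooth, and $V(s\prod y_i')$ is a simple normal crossings divisor. Let $B_+$ be the complement of the \emph{vertex} $V(x'_1,\dots,x'_k,\,y'_i\ (i\in S))$. The weighted blow-up is $Y'=[B_+/\GG_m]$, and $D'$ is the image of this divisor. Since $\cI\subset\cJ_1$, we have an ideal $\cI'=s^{-\ell}\cI\cO_B$, which descends to $Y'$.

\begin{proof}[Proof of Theorem \ref{Th:principalization}(1)]
We lift a flag that is complete at $p$ to $B$. For $(f,b)\in A_j$, the function $f'=s^{-\ell b}f$ is regular by Proposition \ref{Prop:filtration}(1). Extend $\theta\in\Theta_j$ to $\cO_Y[s^{\pm1}]$ by $\theta s=0$, and put
\begin{equation}\label{Eq:theta}
\theta'=s^{\ell/a_{j+1}}\theta,\qquad\text{where }a_{k+1}=\infty.
\end{equation}
Then $\theta'x_i'=0$ for $i\le j$, while $\theta'x'_i=s^{\ell/a_{j+1}-\ell/a_i}\theta x_i$ is regular for $i>j$, and $\theta'y'_i\in(y_i')$. So $\theta'$ is a logarithmic derivation of $B$. Counting powers of $s$ in Definition \ref{Def:flag} gives
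$$x'_j=\theta_1'\cdots\theta_r'f',\qquad\partial_j'x_j'=1,\qquad(\partial'_j)^if'=(\partial_j^if)'.$$
We obtain a flag for $\cI'$ of the same type, with strata $Z'_j$.

The morphism $Z'_k\to Z_k$ is given by $y_i=s^{\ell w_i}y'_i$, so it is log smooth. Hence for $(f,b)\in A_k$ we have $\cM(f'|_{Z'_k})=s^{-\ell b}\cM(f|_{Z_k})\cO_{Z_k'}$. These ideals are generated by the monomials $s^{\ell(w\cdot m-b)}y'^m$, that is, by the monomials of $G^w$.

Let $q\in B_+$ lie over $p$. If the lifted flag is not complete at $q$, the invariant at $q$ is smaller within its first $k+1$ entries. If it is complete, then $q\in Z'_k$, so $y'_i(q)\ne0$ for some $i\in S$. The system at $q$ is then the restriction of $G^w$ to a set not containing $S$. By Proposition \ref{Prop:monomial}(3) and (1), its invariant is smaller than $\iota(G)$. As $B_+\to Y'$ is smooth and surjective, the invariant drops on $Y'$. Since $\Gamma_n$ is well-ordered, we reach the unit ideal after finitely many steps.

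It remains to see that $\cI'$ is the weak transform, that is, $\cI'\not\subset(s)$. If $k\ge1$, then $1=\partial_1'x_1'$ is obtained from an element of $\cI'$ by derivations killing $s$. If $k=0$, some monomial of $G^w$ does not involve $s$, because $\varphi(w)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:principalization}(2)]
The statements on invariants and centers are Proposition \ref{Prop:center}(3). Upstairs the weights are $1/a_j$ and $w_i/e_i$, so $\tilde\ell=\nu\ell$ for an integer $\nu$. The inclusions $\cJ_b\cO_{\wY}\subset\widetilde\cJ_b$ define a morphism $\widetilde B\to B$ with $s=\tilde s^\nu$, equivariant along the $\nu$-th power map of $\GG_m$.

\'Etale locally we may absorb units, so that $f^*y_i=z_i^{e_i}$. Complete $x_1,\dots,x_k$ to a maximal system of free parameters. By log smoothness these pull back to free parameters. Then $\widetilde B\to B$ is given by
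$$s=\tilde s^\nu,\qquad y'_i=(z'_i)^{e_i},\qquad x_j'=\tilde x_j',$$
and it preserves the other free parameters. So it is root-smooth, it pulls back $\cI'$ to $\widetilde\cI'$, the preimage of the vertex is the vertex, and $\widetilde B\to B\times_Y\wY$ is finite. Therefore $\wY'\to Y'$ exists and is root-smooth, and $\wY'\to Y'\times_Y\wY$ is quasi-finite. The latter is proper because both sides are proper over $\wY$. It is an isomorphism away from the center, and that locus is dense on both sides because $f$ is flat.
\end{proof}

\begin{remark}\label{Rem:closure}
No invariant as in Theorem \ref{Th:principalization} can depend only on the integral closure of the ideal. Take $\cI=(y_1y_2,\,y_3y_1^2,\,y_3y_2^2)$ with the coordinate divisor. By functoriality the center is toric and symmetric in $y_1,y_2$. It is not supported at the origin, since the $y_3$-chart would then carry $(y_1y_2,\,s^cy_1^2,\,s^cy_2^2)$, a root-smooth pull-back of $\cI$. So it is supported on the $y_3$-axis, and the maximal invariant is that of $(y_1,y_2)^2$. If this agreed with the invariant of $(y_1^2,y_2^2)$, it would agree with that of $(y_1,y_2)$. But in the $y_1$-chart the weak transform is $(y_2',y_3)$, so there would be no drop.
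\end{remark}

\subsection{From principalization to resolution}

\begin{proof}[Proof of Theorem \ref{Th:resolution}]
An ideal has invariant $(1,\dots,1,\infty,0)$ at $p$ if and only if it is generated there by free parameters. Indeed, for this invariant all $A_j$ equal $A_0$ and $G$ is empty, so $x_j\in\cI_p\subset\cF_1=(x_1,\dots,x_k)$. The converse is clear.

Let $U\subset Y$ be the open set where $X$ is empty, or smooth and transversal to $D$. It contains the generic points of $X$. Run Theorem \ref{Th:principalization} on the ideal of $X$, with one change. Suppose inductively that nothing has been blown up over $U$, and let $Z$ be a connected component of the center that meets the preimage of $U$. Then $Z$ is the proper transform of a component of $X$, and the invariant along $Z$ is $(1,\dots,1,\infty,0)$. So $Z$ is smooth, transversal to the boundary, and open and closed in the zero locus of the current ideal. Instead of blowing it up, we replace the ideal by $(1)$ near $Z$. Later centers are then disjoint from $Z$. The other components of the center are blown up as usual.

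The maximal invariant still drops at each step. At the end, the proper transform of $X$ is the disjoint union of the components $Z$ that were set aside. Root-smooth morphisms are open and preserve the invariant. They therefore respect $U$ and the distinction between the two kinds of components, and functoriality follows from Theorem \ref{Th:principalization}(2).
\end{proof}

\section{Counting the blow-ups}\label{Sec:bound}

\subsection{Exponents as coefficients}

A logarithmic derivation sees the exponent of a monomial only as a coefficient: $y\partial_y(y^m)=my^m$. This suggests the following measure.

\begin{definition}
The ideal $\cI$ has \emph{complexity} $\le C$ at $p$ if there are $g_1,\dots,g_C\in\cO_{Y,p}$, generators $\theta_1,\dots,\theta_C$ of the stalk of $\Theta$, and generators $f_1,\dots,f_C$ of $\cI_p$, such that all $f_i$ and $\theta_ig_j$ are polynomials over $\kk$ of degree $\le C$ in $g_1,\dots,g_C$. On a stack, we ask for this at some point over $p$ of a variety smooth over $Y$, with the pulled-back divisor.
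\end{definition}

\begin{lemma}\label{Lem:noether}
For every $C$ there are integers $m_0,d_0$, independent of $\kk$, with the following property. Let $P_1,\dots,P_C\in\kk[T_1,\dots,T_C]$ have degree $\le C$. Let $\xi_1,\dots,\xi_C$ be derivations with coefficients of degree $\le C$, each with a \emph{cost} in $\{0,\dots,C\}$. Fix an integer $0\le r\le C$, and consider the words $\xi_{i_1}\cdots\xi_{i_m}P_j$ of total cost $\le r$. Then each word is a combination of the words of length $m\le m_0$. For words of length $m_0+1$ the coefficients can be taken of degree $\le d_0$.
\end{lemma}

\begin{proof}
There are finitely many choices of $r$ and of the costs. For each choice, treat the coefficients of the $P_j$ and $\xi_i$ as indeterminates over $\QQ$, apply Hilbert's basis theorem, and specialize.
\end{proof}

\begin{proposition}\label{Prop:complexity}
For every $C$ there are a finite set $\Gamma(C)$ and an integer $\psi(C)\ge C$, independent of $\kk$, as follows. If $\cI$ has complexity $\le C$ at $p$, then $\loginv^\natural_p(\cI)\in\Gamma(C)$, and $\cI'$ has complexity $\le\psi(C)$ at all points of $Y'$ over $p$.
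\end{proposition}

\begin{proof}
We may assume that $Y$ is a variety and $p\in V(\cI)$. Note that $\dim Y\le C$. ``Bounded'' will mean bounded in terms of $C$. Call a function \emph{small} if it is a polynomial of bounded degree in the $g_i$, and a derivation small if it sends each $g_i$ to a small function. We will enlarge the list of the $g_i$ a bounded number of times.

\emph{The flag.} Suppose we have a flag of length $j$, tight at $p$, whose type lies in a finite set depending only on $C$. Suppose also that $A_j$ consists of boundedly many small functions and that $\Theta_j$ has boundedly many small generators. By Lemma \ref{Lem:noether} with all costs zero, the ideal generated by all iterated $\Theta_j$-derivatives of a function $f$ of $A_j$ is generated by words of bounded length in these generators. So $\logord_p(f|_{Z_j})$ is bounded or infinite, and $a_{j+1}$ lies in a finite set.

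If $a_{j+1}$ is finite, we can take the $\theta_i$ in \eqref{Eq:extend} among the generators, so that $x_{j+1}$ is small. Add $g=(\theta_0x_{j+1})^{-1}$ to the list. Small derivations stay small, as $\theta g=-g^2\theta\theta_0x_{j+1}$. Now $\partial_{j+1}$, the functions of $A_{j+1}$, and the generators $\theta-(\theta x_{j+1})\partial_{j+1}$ of $\Theta_{j+1}$ are small, and we continue.

When the flag is complete, the same argument shows that each $\cM(f|_{Z_k})$ has boundedly many generators. By Nakayama's lemma it is generated by boundedly many monomials. So $N$ and $|G|$ are bounded. Every element of $V$ is a sum of at most $dN$ vectors of $G$, so $t$ is bounded. Hence $\iota(G)$ lies in a finite set. This gives $\Gamma(C)$.

\emph{The blow-up.} We may assume that $p$ is in the center, and work at a point of $B$ over $p$. Put $\sigma=s^{\ell/N}$. Let $\xi$ run over the small generators of $\Theta_k$, with cost $c(\xi)=0$, and over the $\partial_j$, with cost $N/a_j$. By \eqref{Eq:theta}, the $\xi'=\sigma^{c(\xi)}\xi$ are logarithmic derivations of $B$. So is $\varepsilon=s\,\partial/\partial s$, acting $\cO_Y$-linearly on $\cO_Y[s^{\pm1}]$.

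Together they generate all logarithmic derivations of $B$. To see this, complete the $x_j,y_i$ to a regular system of parameters by functions $u_l$, and pair with the basis $ds/s$, $dx'_j$, $dy_i/y_i$, $du_l$ of logarithmic forms on $B$. Only $\varepsilon$ moves $s$, the matrix $(\partial'_jx'_i)$ is unitriangular, and $\Theta_k$ kills the $x'_j$ and is dual to the span of the remaining forms.

Apply Lemma \ref{Lem:noether} to the $\xi$ and the generators $f_i$ of $\cI$. If $0\le r<N$ and $h$ is a word of cost $\le r$, then $h\in\cF_{1-r/N}$ by \eqref{Eq:derive}. So $h_r=\sigma^{r-N}h$ is regular on $B$. Our new list consists of the $g_i$, of $\sigma$, and of the $h_r$ for words of length $\le m_0$. It has bounded size and contains the generators $\sigma^{-N}f_i$ of $\cI'$.

The derivation $\varepsilon$ multiplies each member of the list by a scalar. For $\xi$ of cost $c$ we have
$$\xi'g_i=\sigma^c\xi g_i,\qquad\xi'\sigma=0,\qquad\xi'h_r=\sigma^{r+c-N}\xi h.$$
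If $r+c\ge N$, the last expression has bounded degree in $\sigma$ and the $g_i$. Otherwise $\xi h$ is a word of cost $\le r+c<N$ and length $\le m_0+1$. By the lemma, $\xi'h_r$ is then a combination, with small coefficients, of members of the list of index $r+c$. This gives $\psi(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:bound}]
Suppose that $\dim Y\le n$ and that $\cI$ has complexity $\le C$ everywhere. In either sequence, the maximal invariants satisfy
$$\gamma_0>\gamma_1>\cdots,\qquad\gamma_i\in\Gamma_n\cap\Gamma(\psi^{\circ i}(C)).$$
The finite sequences with these properties form a finitely branching tree. It has no infinite branch, because $\Gamma_n$ is well-ordered. By K\"onig's lemma it is finite, so the number of steps is bounded in terms of $n$ and $C$.

In (1), take the $t$ monomials for the $g_j$, and $\theta_i=y_i\partial/\partial y_i$. The ideal is generated by at most $t$ linear forms in the $g_j$, so its complexity is at most $\max(n,t)$.

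In (3), the complexity of $\cI$ is bounded, as one sees from a finite affine \'etale cover. On $\wY$ we use the same functions, lifts of the same derivations, and a basis of the logarithmic derivations relative to $Y$.

In (2), every weak transform is locally generated by at most $t$ monomials. So $k=0$, $N=1$ and $|V|\le t$ throughout, and it suffices to count the values of $\iota$. There are $t$ choices for $|V|$. The sizes of the nontrivial stages $j<|V|$ form a sequence of at most $n/2$ positive integers with sum $\le n$, which leaves at most $2^n$ choices. Each $\lambda_j$ takes at most $L+1\le3+3\log_2t$ values, and each of the last two entries at most $n+1$ values.
\end{proof}

\subsection{Comparison with the earlier procedures}

\begin{proposition}\label{Prop:example}
For every $K$ there is a reduced surface in $\AA^3$, with no component in the coordinate divisor $D$ and defined by a polynomial with $30$ terms, for which the procedures of \cite{ABQTW} and \cite{ATW-weighted} both blow up a chain of $K$ infinitely near points.
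\end{proposition}

\begin{proof}
Let $\rho_0,\rho_1,\rho_2$ be the standard basis of $\ZZ^3$, and put $\rho_{i+3}=\rho_i+\rho_{i+1}+\rho_{i+2}$. Let $p_i$ be the torus-fixed point of the cone $\langle\rho_i,\rho_{i+1},\rho_{i+2}\rangle$. Then $p_0$ is the origin, and $p_{i+1}$ lies on the exceptional divisor of the ordinary blow-up of $p_i$.

Let $\zeta\approx-0.4196+0.6063\sqrt{-1}$ be a root of $T^3=T^2+T+1$. The arguments of $\zeta,\zeta^2,\zeta^3$ are about $124.7^\circ$, $249.4^\circ$ and $14.1^\circ$, so each is more than $12^\circ$ away from $0$. Let $\omega_1,\dots,\omega_{30}$ be the vertices of a regular $30$-gon in general position on the unit circle. There are real linear forms $m_j$ with $m_j(\rho_i)=\operatorname{Re}(\omega_j\zeta^i)$ for all $i$. For each $i$ a unique index $j(i)$ minimizes $m_j(\rho_i)$, and the argument of $\omega_{j(i)}\zeta^i$ is within $6^\circ$ of $180^\circ$. Therefore
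$$j(i+3)\notin\{j(i),j(i+1),j(i+2)\}.$$
Approximate the $m_j$ by distinct rational forms with the same unique minimizers for $i\le K+3$. Clear denominators, and subtract a common form so that $\min_jm_j(\rho_i)=0$ for $i=0,1,2$. Let $f=\sum\gamma_jy^{m_j}$ with general coefficients. No $y_i$ divides $f$, and $f$ is reduced by Bertini's theorem.

At $p_i$ the proper transform of $f$ has $30$ terms. The $j$-th has exponents $m_j(\rho_l)-m_{j(l)}(\rho_l)$ for $l=i,i+1,i+2$, so its degree is $m_j(\rho_{i+3})$ minus a constant. For $i\le K$ there is thus a unique term of least degree $\nu$, namely that of index $j(i+3)$, and it involves all three variables. Hence the derivatives of order $\le\nu-1$ generate the maximal ideal, both for the equation and for its monomial saturation. For either procedure the local center at $p_i$ is therefore the $\nu$-th power of the maximal ideal. The point $p_i$ is singular, so it is eventually blown up, and this is the ordinary blow-up that produces $p_{i+1}$.
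\end{proof}

\section{The limit of functoriality}\label{Sec:maximal}

\subsection{Procedures and compatibility}

In this section $\kk$ is algebraically closed. We consider triples $(Y,D,X)$, where $(Y,D)$ is a pair with $Y$ a variety, and $X$ is a reduced hypersurface, possibly empty, with no component in $D$.

A \emph{procedure} assigns to each triple a proper birational morphism $Y'\to Y$ from a smooth Deligne--Mumford stack, such that the proper transform of $X$ is smooth and transversal to a normal crossings divisor containing the preimage of $D$. Let $R(X)$ be the coarse space of $Y'$. It has quotient singularities, so it is normal and its Weil divisors are $\QQ$-Cartier.

The procedure is \emph{compatible} with a log smooth morphism if the following holds for each of its restrictions $f\colon\wY\to Y$ to open subsets: whenever $X$ and $f^{-1}X$ both define triples, $R(f^{-1}X)$ is the normalization of the main component of $R(X)\times_Y\wY$. The procedure of Theorem \ref{Th:resolution} is compatible with all root-smooth morphisms.

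From now on fix any procedure with this last property. The morphism from a pair to a point is root-smooth, so $R(X)\to Y$ is an isomorphism away from $X$. With the coordinate divisors as boundaries, let
$$X_2=V(y-v)\subset\AA^2,\qquad X_3=V(y_1y_2-v)\subset\AA^3,\qquad R_i=R(X_i),$$
and let $\mu(y_1,y_2,v)=(y_1y_2,v)$. Let $C\subset R_2$ be the proper transform of the line $y=0$. It maps isomorphically onto that line; let $q$ be its point over the origin. Let $\Lambda\subset R_3\times R_2$ be the closure of the graph of the rational map induced by $\mu$, and put
$$\Phi=\{\xi\in R_3\text{ over the origin}:(\xi,q)\in\Lambda\}.$$

\begin{lemma}\label{Lem:infinite}
The set $\Phi$ is infinite.
\end{lemma}

\begin{proof}
The fiber of $R_2$ over the origin is connected. It is not a point, since otherwise the proper transforms of $X_2$ and of both axes would meet, against transversality. So it contains an irreducible curve $F$ through $q$.

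Suppose that $\Phi$ is finite. Let $P_i\subset R_3$ be the proper transform of the plane $y_i=0$. Its generic point maps into $C$, so by properness its points over the origin lie in $\Phi$. By Zariski's connectedness theorem, $P_i$ has a single point over the origin. Both $P_i$ contain the proper transform of the $v$-axis, so this is the same point $\xi$ for $i=1,2$.

Over $y_1\neq0$ the morphism $\mu$ is root-smooth and identifies $R_3$ with $\GG_m\times R_2$. Let $H\subset R_3$ be the closure of $\GG_m\times F$. It is a divisor lying over the $y_1$-axis. The curve $\GG_m\times\{q\}$ lies in $H\cap P_2$, so $\xi\in H$. On the other hand $H\cap P_1$ lies over the origin, so it equals $\{\xi\}$. But a $\QQ$-Cartier divisor cannot meet a surface in an isolated point.
\end{proof}

\subsection{Proof of Theorem \ref{Th:maximal}}

Suppose that the procedure is compatible with $f\times\mathrm{id}$, where $f\colon\wY\to Y$ is not root-smooth at a point $p$. We contradict Lemma \ref{Lem:infinite}. Shrink $\wY$ around $p$ as needed, and let $W=\wY\times\AA^1$, with coordinate $v$ on the second factor.

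Given $\xi\in\Phi$, choose a formal arc in $\Lambda$ centered at $(\xi,q)$ whose image $\gamma$ in $\AA^3$ lies neither in $X_3$ nor in the boundary. In each of the two cases below we find a morphism $\chi\colon W\to\AA^3$ such that:
\begin{enumerate}
\item[(i)] the procedure is compatible with $\chi$ for $X_3$, and with $\mu\chi$ for $X_2$;
\item[(ii)] after a ramified change of parameter, $\gamma$ lifts to an arc in $W$ centered at $(p,0)$.
\end{enumerate}
All the hypersurfaces that occur are graphs $v=g$ with $g\ne0$, so they define triples. By (i), the space $R=R(\chi^{-1}X_3)$ maps to $R_3$ and is finite over $R_2\times_{\AA^2}W$. By (ii) and properness, $\gamma$ lifts to $R$. Its center is a point $\tilde\xi\in R$ lying over $\xi$, over $q$, and over $(p,0)$.

\emph{Case 1: some boundary equation $y$ pulls back to a monomial in at least two variables.} Moving $p$, we may assume that $f^*y=uz_1^{e_1}z_2^{e_2}$ with $u$ a unit and $z_1(p)=z_2(p)=0$. Put $\chi=(uz_1^{e_1},z_2^{e_2},v)$. It is root-smooth, and $\mu\chi$ is $f\times\mathrm{id}$ followed by the root-smooth morphism $(y,v)$. This gives (i), and (ii) follows by extracting roots. Here $\chi$ does not depend on $\xi$, and $R$ has finitely many points over $(q,(p,0))$. So $\Phi$ is finite.

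\emph{Case 2: two boundary equations pull back to $f^*y_i=u_iz^{e_i}$, with $u_i$ units and the same $z$.} Let the first two coordinates of $\gamma$ have leading terms $\eta_i\tau^{n_i}$. Put
$$\chi=\bigl(\alpha_1f^*y_1^{n_1e_2},\ \alpha_2f^*y_2^{n_2e_1},\ v\bigr),\qquad\alpha_i\in\kk^*.$$
This is $f\times\mathrm{id}$ followed by a root-smooth morphism. Moreover $\mu\chi=(\text{unit}\cdot z^e,v)$ for some $e\geq1$, so it is root-smooth. This gives (i).

In the completion at $p$ we may assume that $u_1=1$. Log smoothness of $f$ then says that $u_2-u_2(p)$ is a free parameter. Substitute $\tau=\tilde\tau^{e_1e_2}$, and choose $\alpha_1=\eta_1$ and $\alpha_2=\eta_2u_2(p)^{-n_2e_1}$. We can solve the first equation of the lifting problem for $z=\tilde\tau+\cdots$, and then the second for $u_2=u_2(p)+\cdots$. This gives (ii).

Since $C$ is $\QQ$-Cartier, its preimage in $R$ has pure codimension one. This preimage is finite over the divisor $z=0$ of $W$, so $v\neq0$ at each of its generic points. Those points map to the punctured $v$-axis of $\AA^3$, over which $R_3\to\AA^3$ is an isomorphism. The preimage of $C$ therefore maps into the proper transform of the $v$-axis. It contains $\tilde\xi$, so $\xi$ is the unique point of that proper transform over the origin. Again $\Phi$ is finite. \qed

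\end{document}
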